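\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{[\![}
\newcommand{\rd}{]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Decomposition of acyclic currents by duality]
{Decomposition of acyclic normal metric currents by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paolini and Stepanov that an acyclic
normal one-dimensional current in a complete metric space is a superposition
of arcs, with no cancellation of mass or of boundary. The current is never
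approximated. The measure on arcs comes from a shortest path inequality and
the separation of convex sets in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is a short proof of Theorem~\ref{th_main}, due to
Paolini and Stepanov~\cite[theorem~5.1]{PS}, by which an acyclic normal
one-dimensional Ambrosio--Kirchheim current is an integral of arcs. We prove
it in its original generality: the metric space is only required to be
complete, and the mass measures of the current and of its boundary to be
tight. Appendix~\ref{sec_curr} collects what we need about currents, which is
little more than the axioms.

The Euclidean theorem is due to Smirnov~\cite[theorem~C]{Smirnov}.
Santambrogio~\cite{Sant} gave a shorter proof for compactly supported
currents, by smoothing the vector field and following a Dacorogna--Moser flow;
see~\cite{RW,Irving} for other treatments by smoothing and flows. In metric
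spaces the only proof we know of is that of~\cite{PS}, which later works such
as~\cite{ST,ARV} take as an input. It treats in turn polyhedral currents,
finite-dimensional normed spaces and Banach spaces with the metric
approximation property. It requires a polyhedral approximation with
convergence of masses, the compactness theorem for currents, tightness and
uniform integrability estimates for measures on curves, and a measurable
selection theorem.

None of these is needed here, and neither are smoothing and flows. The idea is
to charge a curve for its two endpoints and for its direction of travel at
each point. The same tariff assigns a price to the current. Testing the
boundary of the current against the least cost of reaching a point shows that
for every tariff \emph{some curve is at most as expensive as the current}
(Lemma~\ref{lm_path}). By convexity, one measure on curves then does this for
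all tariffs at once (Lemma~\ref{lm_minimax}), and three choices of tariff show
that this measure is the required decomposition. Compactness comes from
placing the space in a product of intervals.

The ingredients have a history. Comparing generalized flows with trajectories
through separation and value functions goes back to Young~\cite{Young}, and to
Vinter~\cite{Vinter} in optimal control. In metric spaces the closest argument
is that of Durand-Cartagena, Eriksson-Bique, Korte and
Shanmugalingam~\cite{DEKS}, who construct pencils of curves by applying the
minimax theorem to weighted lengths; see also~\cite{ADS,Bate}, and
\cite{Savare}, where such a duality is combined with a compactification.
Weighted lengths control only where the curves go, and we add a differential
form to the cost in order to recover the current itself.
Inequality~\eqref{eq_key} is the metric version
of~\cite[proposition~1.3]{Sant}, whose proof also uses the semicontinuity of
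length plus the integral of a form. Countably many Lipschitz functions serve
as coordinates in the superposition principle of Ambrosio and
Trevisan~\cite{AT}. Finally, the idea of proving injectivity by assembling
loops into a cycle is taken from~\cite{PS}; we only make the choice of the
loop explicit.

\section{Notation and preliminaries}

Throughout, $(E,d)$ is a complete metric space and currents are
one-dimensional. We write $\mu_T$ for the mass measure of a current $T$ and
$\MM(T):=\mu_T(E)$. If $T$ is normal, $(\partial T)^\pm$ are the positive and
negative parts of the measure $\partial T$. All measures are Borel.

\subsection{Curves}\label{sec_curves}
As in~\cite{PS}, $\Theta(E)$ is the metric space obtained from the Lipschitz
maps $\theta\colon[0,1]\to E$ and the pseudodistance
\[
d_\Theta(\theta,\sigma):=\inf_\phi\max_{t\in[0,1]}
d\bigl(\theta(t),\sigma(\phi(t))\bigr),
\]
where $\phi$ runs over the increasing bijections of $[0,1]$. An \emph{arc} is
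an element of $\Theta(E)$ with an injective parameterization. A curve
$\theta$, of length $\ell(\theta)$, defines the current
\[
\ld\theta\rd(f\,d\pi):=\int_0^1 f(\theta(t))\,(\pi\circ\theta)'(t)\,dt,
\]
for which $\MM(\ld\theta\rd)\le\ell(\theta)$ and
$\partial\ld\theta\rd=\delta_{\theta(1)}-\delta_{\theta(0)}$. An integration
by parts gives
\[
\bigl|(\ld\theta\rd-\ld\sigma\rd)(f\,d\pi)\bigr|\le
\Lip(\pi)\bigl(2\|f\|_\infty+\Lip(f)(\ell(\theta)+\ell(\sigma))\bigr)\,
d_\Theta(\theta,\sigma).
\]
As length and mass are lower semicontinuous, it follows that $\ell(\theta)$,
$\ld\theta\rd(f\,d\pi)$ and $\MM(\ld\theta\rd)$ are Borel functions of
$\theta\in\Theta(E)$. For a measure $\eta$ on curves, $\eta(0)$ and $\eta(1)$
denote its images under $\theta\mapsto\theta(0)$ and $\theta\mapsto\theta(1)$.

\subsection{A compact ambient space}
From here to the end of Section~\ref{sec_smirnov} we suppose that $E$ has a
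countable dense subset $D$. Enumerate as $\pi_1,\pi_2,\dots$ the functions
\[
x\mapsto\min\{q_0,\ q_1+d(x,z_1),\dots,\ q_m+d(x,z_m)\},
\qquad m\ge1,\ q_k\text{ rational},\ z_k\in D.
\]
They are bounded and $1$-Lipschitz. Every $1$-Lipschitz function $\pi$ is the
pointwise limit of a sequence of them, because
$\pi=\inf_{z\in D}(\pi(z)+d(\cdot,z))$. In particular,
\begin{equation}\label{eq_d}
d(x,y)=\sup_i|\pi_i(x)-\pi_i(y)|.
\end{equation}
We identify $x\in E$ with the point $(\pi_i(x))_i$ of the convex set
\[
Q:=\prod_i\bigl[-\|\pi_i\|_\infty,\|\pi_i\|_\infty\bigr],
\]
write $\pi_i$ also for the coordinates of $Q$, and extend $d$ to $Q$
by~\eqref{eq_d}, allowing the value $+\infty$. \emph{Lipschitz constants refer
to $d$, but $Q$ carries the product topology}, which is compact and
metrizable. This topology induces on $E$ the original one, since the functions
$\min\{1,d(\cdot,z)\}$, $z\in D$, are among the $\pi_i$. Being completely
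metrizable, $E$ is a $G_\delta$ subset of $Q$, and we view measures on $E$ as
measures on $Q$.

Let $\Gamma\subset C([0,1];Q)$ consist of the maps $\theta$ with
\[
L(\theta):=\Lip(\theta)=\sup_i\Lip(\pi_i\circ\theta)<+\infty .
\]
With the compact-open topology it is separable and metrizable. The sets
$\{L\le r\}$ are compact, by the Ascoli--Arzel\`a theorem applied to each
coordinate.

Let $\Gamma(E)$ be the set of those $\theta\in\Gamma$ which lie in $E$. Since
$E$ is complete,
\begin{equation}\label{eq_GammaE}
\Gamma(E)=\{\theta\in\Gamma\colon \theta(t)\in E\text{ for a.e. }t\},
\end{equation}
and this is a Borel set by Fubini's theorem. Its compact-open topology depends
only on the topology of $E$, so it is that of uniform convergence with respect
to $d$. Hence the natural map $\Gamma(E)\to\Theta(E)$ is continuous.

\section{Subcurrents and mass}

We use the terminology of~\cite{PS}.

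\begin{definition}
A current $C$ is a \emph{subcurrent} of $T$ if $\MM(C)+\MM(T-C)\le\MM(T)$, and
a \emph{cycle} of $T$ if in addition $\partial C=0$. A current with no nonzero
cycle is called \emph{acyclic}.
\end{definition}

To recognize subcurrents we need to compute mass in coordinates. A \emph{test
form} is a finite formal sum $\omega=\sum_i f_i\,d\pi_i$ with $f_i\in C(Q)$.
We put $|\omega|:=\sum_i|f_i|$ and, for a current $S$ in $E$ and a curve
$\theta\in\Gamma$,
\[
S(\omega):=\sum_i S(f_i\,d\pi_i),\qquad
\ld\theta\rd(\omega):=\sum_i\int_0^1f_i(\theta(t))\,(\pi_i\circ\theta)'(t)\,dt.
\]

\begin{lemma}\label{lm_mass}
Every current $S$ in $E$ satisfies
\[
\MM(S)=\sup\{S(\omega)\colon \omega\text{ is a test form, }
|\omega|<1\text{ on }Q\}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq_mass} there are Borel functions $v_i$ with $|v_i|\le1$ and
$S(f\,d\pi_i)=\int fv_i\,d\mu_S$ for all bounded Borel $f$. Put
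$v:=\sup_i|v_i|$. For $f\in\Lip_b(E)$ the bound
$|S(f\,d\pi)|\le\int|f|v\,d\mu_S$ holds when $\pi$ is one of the $\pi_i$, and
so, by the continuity axiom, for all $1$-Lipschitz $\pi$. The minimality of
$\mu_S$ forces $v=1$ $\mu_S$-a.e., whence
\[
\MM(S)=\sup_n\int\max_{i\le n}|v_i|\,d\mu_S .
\]
The $n$-th integral is the total variation, for the maximum norm of $\R^n$, of
the vector measure $(v_1,\dots,v_n)\mu_S$ on $Q$. By the Riesz theorem it is
the supremum of $\int\sum_{i\le n}f_iv_i\,d\mu_S$ over all $f_i\in C(Q)$ with
$\sum_{i\le n}|f_i|<1$.
\end{proof}

\section{Smirnov decomposition by duality}\label{sec_smirnov}

A finite positive measure $\eta$ on $\Gamma$ determines the measure
\[
m_\eta(B):=\int_\Gamma L(\theta)\,\mathcal L^1(\theta^{-1}(B))\,d\eta(\theta),
\qquad B\subset Q,
\]
of total mass $\int L\,d\eta$. If this is finite and $\eta$ is concentrated on
$\Gamma(E)$, then
\[
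T_\eta(f\,d\pi):=\int\ld\theta\rd(f\,d\pi)\,d\eta(\theta)
\]
is a current in $E$. Indeed, linearity and locality are clear, continuity
follows by dominated convergence, and~\eqref{eq_mass} holds with $\mu=m_\eta$.
The formula extends to bounded continuous $f$ by dominated convergence, and
thus to test forms. Using Lemma~\ref{lm_mass} for the first inequality below,
we have
\begin{equation}\label{eq_Teta}
\partial T_\eta=\eta(1)-\eta(0),\qquad
\MM(T_\eta)\le\int\MM(\ld\theta\rd)\,d\eta(\theta)
\le\int\ell\,d\eta\le\int L\,d\eta.
\end{equation}

The next statement is the core of the proof. It does not assume acyclicity.

\begin{proposition}\label{prop_key}
For every normal current $T$ in a complete separable metric space $E$ there is
a finite positive measure $\eta$ on $\Gamma(E)$ such that
$\eta(0)=(\partial T)^-$, $\eta(1)=(\partial T)^+$, $L>0$ $\eta$-a.e.,
$\int L\,d\eta<+\infty$, and
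\begin{equation}\label{eq_key}
\MM(T-T_\eta)+\int L\,d\eta\le\MM(T).
\end{equation}
\end{proposition}

\begin{proof}
The measures $\nu^\pm:=(\partial T)^\pm$ have equal total masses, as
$\partial T(1)=0$. If they vanish, take $\eta:=0$. Otherwise, multiplying $T$
by a positive constant, we may assume that they are probability measures.

Call \emph{tariff} a quadruple $(a,b,g,\omega)$, where $a,b,g\in C(Q)$ and
$\omega$ is a test form with $|\omega|<g$ on $Q$. It assigns to
$\theta\in\Gamma$ the travel cost
\[
c(\theta):=L(\theta)\int_0^1g(\theta(t))\,dt-\ld\theta\rd(\omega),
\]
and to $\theta$ and $T$ the prices
\begin{equation}\label{eq_price}
\begin{aligned}
P(\theta)&:=a(\theta(0))+b(\theta(1))+c(\theta),\\
P_T&:=\int a\,d\nu^-+\int b\,d\nu^++\int g\,d\mu_T-T(\omega).
\end{aligned}
\end{equation}

On each compact set $\{L\le r\}$ the function
$\theta\mapsto\ld\theta\rd(\omega)$ is continuous, since along a convergent
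sequence the functions $f_i\circ\theta$ converge uniformly and the derivatives
$(\pi_i\circ\theta)'$ weakly$^*$ in $L^\infty(0,1)$. As $L$ is lower
semicontinuous and $g>0$, the function $P$ is lower semicontinuous on
$\{L\le r\}$. Moreover, $c\ge\delta L$ with $\delta:=\min_Q(g-|\omega|)>0$.
Therefore the sublevel sets of $P$ in $\Gamma$ are compact.

Tariffs form a convex set, and the function $P-P_T$ depends linearly on the
tariff. By Lemma~\ref{lm_path} below, $\inf_\Gamma(P-P_T)\le0$. Hence
Lemma~\ref{lm_minimax} below provides a probability measure $\eta$ on $\Gamma$
such that
\[
\int P\,d\eta\le P_T\qquad\text{for every tariff.}
\]
We use this inequality three times.

\emph{Endpoints.} Take $\omega=0$ and $g=\eps$, recall that $c\ge0$, and let
$\eps\to0^+$. This gives
\[
\int a\,d\eta(0)+\int b\,d\eta(1)\le\int a\,d\nu^-+\int b\,d\nu^+
\]
for all $a,b\in C(Q)$, that is, $\eta(0)=\nu^-$ and $\eta(1)=\nu^+$. These
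measures are mutually singular, so $\eta$-a.e.\ $\theta$ has
$\theta(0)\ne\theta(1)$ and hence $L(\theta)>0$.

\emph{The curves lie in $E$.} Take $a=b=0$ and $\omega=0$. Then
$\int g\,dm_\eta\le\int g\,d\mu_T$ for all positive $g\in C(Q)$, so
$m_\eta\le\mu_T$. In particular $\int L\,d\eta<+\infty$ and
$m_\eta(Q\setminus E)=0$. Since $L>0$ $\eta$-a.e., \eqref{eq_GammaE} shows
that $\eta$ is concentrated on $\Gamma(E)$.

\emph{Mass.} Take $a=b=0$ and $g=1$. Then
\[
(T-T_\eta)(\omega)+\int L\,d\eta\le\MM(T)
\]
whenever $|\omega|<1$ on $Q$, and Lemma~\ref{lm_mass} yields~\eqref{eq_key}.
\end{proof}

It remains to prove the two lemmata just used. The first is the shortest path
inequality.

\begin{lemma}\label{lm_path}
Let $T$ be a normal current such that $\nu^\pm=(\partial T)^\pm$ are
probability measures. Then for every tariff the prices~\eqref{eq_price}
satisfy $\inf_\Gamma P\le P_T$.
\end{lemma}

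\begin{proof}
For $x\in E$ let
\[
u(x):=\inf\{a(\theta(0))+c(\theta)\colon\theta\in\Gamma,\ \theta(1)=x\}.
\]
Since $c$ is nonnegative and vanishes on constant curves,
$\min_Q a\le u\le a$ on $E$.

Let $x\ne y$ be points of $E$ and let $\sigma(t):=(1-t)x+ty\in Q$, so that
$L(\sigma)=d(x,y)$. If $\theta\in\Gamma$ ends at $x$, run through $\theta$ and
then through $\sigma$, dividing the time interval $[0,1]$ in the ratio
$L(\theta):L(\sigma)$ (a constant $\theta$ is simply omitted). The resulting
curve has Lipschitz constant at most $L(\theta)+L(\sigma)$, and therefore
travel cost at most $c(\theta)+c(\sigma)$. Thus $u(y)-u(x)\le c(\sigma)$. With
$\omega=\sum_if_i\,d\pi_i$, this reads
\begin{equation}\label{eq_u}
u(y)-u(x)\le\int_0^1\Bigl(g(\sigma(t))\,d(x,y)
-\sum_if_i(\sigma(t))\bigl(\pi_i(y)-\pi_i(x)\bigr)\Bigr)\,dt.
\end{equation}
In particular $\Lip(u)\le2\|g\|_\infty$. Integrating $\inf_\Gamma P\le u+b$
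against $\nu^+$ and $0\le a-u$ against $\nu^-$, and adding, we obtain
\[
\inf_\Gamma P\le\int a\,d\nu^-+\int b\,d\nu^++T(1\,du).
\]
It is therefore enough to show that
\begin{equation}\label{eq_local}
T(1\,du)+T(\omega)\le\int g\,d\mu_T.
\end{equation}

We do so by freezing the coefficients. Fix $\eps>0$. Each $z\in Q$ has a
convex open neighborhood $U$ in $Q$ on which
\[
|g-g(z)|+\sum_i|f_i-f_i(z)|\le\eps.
\]
By~\eqref{eq_u}, the function $w:=u+\sum_if_i(z)\pi_i$ is
$(g(z)+\eps)$-Lipschitz on $U\cap E$. For a Borel set $B\subset U\cap E$, the
estimate~\eqref{eq_loc} then gives
\begin{align*}
T(1_B\,du)+\sum_iT(1_Bf_i\,d\pi_i)
&=T(1_B\,dw)+\sum_iT\bigl(1_B(f_i-f_i(z))\,d\pi_i\bigr)\\
&\le\int_B\Bigl(g(z)+\eps+\sum_i|f_i-f_i(z)|\Bigr)\,d\mu_T\\
&\le\int_B(g+2\eps)\,d\mu_T.
\end{align*}
Finitely many of the sets $U$ cover $Q$, so $E$ is a finite disjoint union of
such sets $B$. Summing over them and letting $\eps\to0^+$
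proves~\eqref{eq_local}.
\end{proof}

The second lemma is a form of the minimax theorem, and we include the standard
argument.

\begin{lemma}\label{lm_minimax}
Let $\F$ be a nonempty convex set of real functions on a separable metric
space $Z$. Suppose that every $F\in\F$ has compact sublevel sets $\{F\le r\}$,
$r\in\R$, and satisfies $\inf_ZF\le0$. Then there is a probability measure
$\eta$ on $Z$ with $\int F\,d\eta\le0$ for all $F\in\F$.
\end{lemma}

\begin{proof}
Every $F\in\F$ is lower semicontinuous and bounded below. For $\eps>0$, the
set of probability measures $\eta$ with $\int F\,d\eta\le\eps$ is thus
narrowly closed. It is uniformly tight by Markov's inequality, and hence
compact by Prokhorov's theorem. So it suffices to check that these sets have
the finite intersection property.

Let $F_1,\dots,F_n\in\F$ and $\eps>0$, and let $H\subset\R^n$ be the convex
hull of the points $(F_1(z),\dots,F_n(z))$, $z\in Z$. If $H$ were disjoint
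from $(-\infty,\eps)^n$, a separating hyperplane would give numbers
$\lambda_j\ge0$ with $\sum_j\lambda_j=1$ and $\sum_j\lambda_jF_j\ge\eps$ on
$Z$. This is impossible because $\sum_j\lambda_jF_j\in\F$. Hence some convex
combination $\eta$ of Dirac measures satisfies $\int F_j\,d\eta<\eps$ for all
$j$.
\end{proof}

\section{Currents decomposable in arcs}

We can now prove the theorem of Paolini and Stepanov.

\begin{theorem}\label{th_main}
Let $T$ be an acyclic normal one-dimensional current in a complete metric
space $E$, with $\mu_T$ and $\mu_{\partial T}$ tight. Then there is a finite
positive Borel measure $\eta$ on $\Theta(E)$, concentrated on arcs, such that
\begin{gather}
T(f\,d\pi)=\int\ld\theta\rd(f\,d\pi)\,d\eta(\theta)
\quad\text{for all }f\in\Lip_b(E),\ \pi\in\Lip(E),\label{eq_m1}\\
\MM(T)=\int\MM(\ld\theta\rd)\,d\eta(\theta)
=\int\ell(\theta)\,d\eta(\theta),\label{eq_m2}\\
\eta(0)=(\partial T)^-,\qquad\eta(1)=(\partial T)^+.\label{eq_m3}
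\end{gather}
\end{theorem}

\begin{remark}
Tightness is automatic if $E$ is separable or, more generally, if its density
character is an Ulam number, which is the standing assumption of~\cite{PS}.
So the statement covers both theorem~5.1 of~\cite{PS} and the variant without
that assumption given in the remark following it.
\end{remark}

\begin{proof}
By tightness, $\mu_T$ and $\mu_{\partial T}$ are concentrated on a closed
separable set. We may replace $E$ by this set (see Appendix~\ref{sec_curr}).
Let $\eta$ be the measure on $\Gamma(E)$ given by Proposition~\ref{prop_key};
it satisfies~\eqref{eq_m3}.

\emph{Step 1.} By~\eqref{eq_Teta} and~\eqref{eq_key} we have
$\partial(T-T_\eta)=0$ and $\MM(T-T_\eta)+\MM(T_\eta)\le\MM(T)$. Thus
$T-T_\eta$ is a cycle of $T$, and so $T=T_\eta$, which is~\eqref{eq_m1}. The
same two relations now give
\[
\MM(T)\le\int\MM(\ld\theta\rd)\,d\eta(\theta)\le\int\ell\,d\eta
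\le\int L\,d\eta\le\MM(T).
\]
This proves~\eqref{eq_m2}, and also $\int L\,d\eta=\MM(T)$.

\emph{Step 2.} We show that $\eta$-a.e.\ $\theta$ is injective, by cutting out
the first of its loops of longest duration. For $r\in[0,1]$ the function
\[
h_r(\theta):=\max\{t-s\colon 0\le s\le t\le1,\ s\le r,\ \theta(s)=\theta(t)\}
\]
is upper semicontinuous on $\Gamma(E)$, by compactness of $[0,1]^2$. Put
$h:=h_1$, so that $\theta$ is injective exactly when $h(\theta)=0$. Let
$s(\theta)$ be the least $s\in[0,1-h(\theta)]$ with
$\theta(s)=\theta(s+h(\theta))$. This is a Borel function, because
$\{s\le r\}=\{h_r=h\}$.

The restrictions of $\theta$ to $[0,s]$, $[s,s+h]$ and $[s+h,1]$, affinely
parameterized over $[0,1]$, are therefore Borel functions of $\theta$. Their
Lipschitz constants are at most $sL$, $hL$ and $(1-s-h)L$, and the second
curve is closed. Let $\eta_1,\eta_2,\eta_3$ be the corresponding images of
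$\eta$ and put $C:=T_{\eta_2}$, so that $T-C=T_{\eta_1}+T_{\eta_3}$.
By~\eqref{eq_Teta},
\[
\partial C=0,\qquad\MM(C)\le\int hL\,d\eta,\qquad
\MM(T-C)\le\int(1-h)L\,d\eta.
\]
The two integrals add up to $\MM(T)$, so $C$ is a cycle of $T$, and $C=0$. The
last inequality then becomes $\int L\,d\eta\le\int(1-h)L\,d\eta$. Since $L>0$
$\eta$-a.e., we conclude that $h=0$ $\eta$-a.e.

Finally, push $\eta$ forward by the continuous map $\Gamma(E)\to\Theta(E)$.
This preserves~\eqref{eq_m1}--\eqref{eq_m3}. As $\Gamma$ is $\sigma$-compact
and metrizable, $\eta$ is concentrated on a $\sigma$-compact subset of
$\{h=0\}$, whose image is a Borel set of arcs of full measure.
\end{proof}

\appendix

\section{Metric currents}\label{sec_curr}

Let $\Lip(E)$ and $\Lip_b(E)$ be the spaces of Lipschitz and of bounded
Lipschitz real functions on $E$. Following~\cite{AK}, a one-dimensional
\emph{current} is a bilinear functional $(f,\pi)\mapsto T(f\,d\pi)$ on
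$\Lip_b(E)\times\Lip(E)$ with three properties.
\begin{itemize}
\item \emph{Continuity:} $T(f\,d\rho_k)\to T(f\,d\pi)$ if $\rho_k\to\pi$
pointwise and $\sup_k\Lip(\rho_k)<+\infty$.
\item \emph{Locality:} $T(f\,d\pi)=0$ if $\pi$ is constant on a neighborhood
of $\{f\ne0\}$.
\item \emph{Finite mass:} for some finite positive measure $\mu$ and all
$f,\pi$,
\begin{equation}\label{eq_mass}
|T(f\,d\pi)|\le\Lip(\pi)\int|f|\,d\mu.
\end{equation}
\end{itemize}
The least such $\mu$ is $\mu_T$, and $\MM$ is lower semicontinuous under
pointwise convergence of functionals. The current is \emph{normal} if the
functional $\partial T(f):=T(1\,df)$ on $\Lip_b(E)$ is given by a finite
signed measure, whose total variation is denoted by $\mu_{\partial T}$.

By~\eqref{eq_mass}, $T$ extends to bounded Borel $f$ by continuity in
$L^1(\mu_T)$. The extension satisfies $T(f\,d\pi)=0$ as soon as $\pi$ is
constant on $\{f\ne0\}$~\cite[theorem~3.5]{AK}. For a Borel set $B$, replacing
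$\pi$ by an extension of $\pi|_B$ with the same Lipschitz constant therefore
gives
\begin{equation}\label{eq_loc}
|T(1_Bf\,d\pi)|\le\Lip(\pi|_B)\int_B|f|\,d\mu_T.
\end{equation}
In particular, if $\mu_T$ is concentrated on a closed set $E_0$, then
$T(f\,d\pi)$ depends only on $f|_{E_0}$ and $\pi|_{E_0}$. By Lipschitz
extension, such currents correspond bijectively to the currents in $E_0$, and
the correspondence preserves mass measures and boundaries. A current that is
acyclic in $E$ is thus also acyclic in $E_0$.

\end{document}
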